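\documentclass{article}

\usepackage{amsmath,amssymb,amscd}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newenvironment{Proof}{\par\noindent\textbf{Proof:}}{\hfill$\square$\medskip}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Rep}{\mathit{Rep}}
\newcommand{\Vect}{\mathit{Vect}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\infl}{\mathrm{inf}}

\begin{document}

\begin{center}
{\bf \Large Kummer Theory and the Representational Assembly Map}
\end{center}
\begin{center}
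Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Quillen and Lichtenbaum predicted that the algebraic $K$-groups of a field, taken with finite coefficients, should be computable from its absolute Galois group. The motivic spectral sequence \cite{FS} and the proof of the Bloch--Kato conjecture by Rost and Voevodsky \cite{Voevodsky} have confirmed this. In \cite{Carlsson}, Carlsson proposed a way of recovering the $K$-theory \emph{spectrum} from the representations of the Galois group. Assuming the Bloch--Kato conjecture, he showed that it works when the group is abelian and topologically finitely generated. This paper gives a short proof of his theorem.

We recall the construction. Fix a prime $l$, a field $F$ of characteristic different from $l$, and a separably closed subfield $k\subseteq F$. Let $E$ be a separable closure of $F$, with Galois group $G$. Write $\Rep_k[G]$ for the category of continuous representations of $G$ on finite dimensional discrete $k$-vector spaces. By Galois descent,
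$$ D:\Rep_k[G]\longrightarrow \Vect(F),\qquad D(V)=(E\otimes_k V)^G, $$
is an exact symmetric monoidal functor which preserves dimension. It induces a map of commutative $S$-algebras $A_F:K\Rep_k[G]\to KF$. Dimension mod $l$ maps both algebras to the mod-$l$ Eilenberg--MacLane spectrum $\HH$. Taking derived completions along these maps gives the \emph{representational assembly}
$$ \alpha_F(l):K\Rep_k[G]^\wedge_{\HH}\longrightarrow KF^\wedge_{\HH}, $$
whose target is the $l$-adic completion of $KF$.

\begin{Theorem}\label{main}
If $G$ is abelian, then $\alpha_F(l)$ is an equivalence.
\end{Theorem}

The idea is to look at what $D$ does to characters. Choose elements $t_s\in F^*$ which form a basis modulo $l$-th powers, and let $L$ be the free abelian group on them. By Kummer theory, the characters of $G$ of $l$-power order are indexed by $L[1/l]/L$, and $D$ carries the character indexed by $x$ to the line $Ft^{-x}\subseteq E$. This line has a preferred basis, up to multiplication by an element of $L$. It follows that on these characters $A_F$ factors through the group ring of a torus:
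$$ Kk\bigl[L[1/l]/L\bigr]\longrightarrow Kk[BL]\stackrel{\theta}{\longrightarrow}KF. $$
The first map is an equivalence after completion, because $L[1/l]$ has the mod-$l$ homology of the trivial group. When $G$ is abelian, the second is a mod-$l$ equivalence, because the mod-$l$ cohomology of $G$ is an exterior algebra. The outcome is as follows.

\begin{itemize}
\item The proof of Theorem \ref{main} consists of Proposition \ref{criterion} and Sections \ref{characters} and \ref{abelian}. It treats all ranks and all characteristics other than $l$ together. It does not require $G$ to be finitely generated or pro-$l$.
\item The deep inputs are the motivic spectral sequence and the Bloch--Kato conjecture, which \cite{Carlsson} also uses. We need them only to analyze $\theta$, a map which involves neither representations nor derived completion.
\item The rest of the argument in \cite[\S\S4--5]{Carlsson} is not needed. That argument treats $k((x))$ first, using Gabber's rigidity theorem, an equivariant localization sequence over the ring of Puiseux series, and d\'evissage in a tower of categories of torsion modules. It then passes to Laurent polynomial rings, in one and then in several variables, and from these to $F$.
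\item For arbitrary $G$, the same factorization shows that $\alpha_F(l)$ is surjective on every homotopy group. The case of $\pi_1$ is \cite[\S6]{Carlsson}.
\end{itemize}

Several ingredients come from earlier work. Carlsson uses Kummer generators, and in \cite[\S4]{Carlsson} he compares $\ZZ/l^\infty$ with the circle to find the homotopy type of the source of $\alpha_F(l)$. Our observation is that the assembly map itself factors through this comparison, so that no auxiliary ring is needed to analyze it. Proposition \ref{criterion} is a variant of the way he disposes of torsion modules in the same section. The description of Kummer theory by Picard spectra appears in \cite{CSY}. Maps from the group ring of $BL$ to $K$-theory, built from line bundles, are used in \cite{BCJR} to compute the $K$-theory of algebraic tori. The calculation in Section \ref{abelian} is of a standard kind; compare \cite{Kahn} and \cite[Ch.~VI, \S4]{Weibel}. The only other approach to Theorem \ref{main} that we know is the program of \cite{CarlssonGeom} and \cite{CJ}. It is aimed at non-abelian groups, and proceeds through classifying pro-schemes, a completion theorem and an equivariant rigidity theorem. We use nothing from it.

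\section{Preliminaries}

We work with commutative $S$-algebras and their modules \cite{EKMM}. Smash products are derived, and diagrams commute up to coherent homotopy. We write $X/l$ for the cofiber of multiplication by $l$ on $X$, and call $f$ a \emph{mod-$l$ equivalence} if $f/l$ is an equivalence.

An \emph{augmented algebra} is a connective commutative $S$-algebra $R$ with a map $R\to\HH$. The space of such maps is the set of ring homomorphisms $\pi_0R\to\FF_l$, so compatibility with augmentations is checked on $\pi_0$. Let $T_R^\bullet$ be the usual cosimplicial algebra with
$$ T^n_R=\HH\wedge_R\cdots\wedge_R\HH\qquad(n+1\mbox{ factors}). $$
The derived completion \cite{completion} of an $R$-module $M$ is $M^\wedge_\HH=\Tot(T_R^\bullet\wedge_RM)$. In particular $R^\wedge_\HH=\Tot\,T_R^\bullet$, which is functorial in $R$.

\begin{Proposition}\label{criterion}
Let $f:R\to R'$ be a map of augmented algebras, with cofiber $C$. If $\HH\wedge_RC\simeq *$, then $f$ induces an equivalence $R^\wedge_\HH\to (R')^\wedge_\HH$. This applies in particular when $f$ is a mod-$l$ equivalence.
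\end{Proposition}
\begin{Proof}
By hypothesis the unit $\HH\to\HH\wedge_RR'$ is an equivalence. Hence so is its left inverse, the multiplication $\HH\wedge_RR'\to\HH$. The map $T_R^n\to T_{R'}^n$ is the composite
$$ T^n_R\longrightarrow T^n_R\wedge_RR'\simeq(\HH\wedge_RR')\wedge_{R'}\cdots\wedge_{R'}(\HH\wedge_RR')\longrightarrow T^n_{R'}. $$
The first arrow is the unit smashed with $n$ copies of $\HH$, and the second is a smash product of multiplications. So $T^\bullet_R\to T^\bullet_{R'}$ is a levelwise equivalence. If $f$ is a mod-$l$ equivalence, then $l$ acts on $\pi_*(\HH\wedge_RC)$ both invertibly and as zero, so these groups vanish.
\end{Proof}

The next fact is well known (compare \cite{Bousfield}, \cite{completion}) and plays no part in the proof of Theorem \ref{main}. It shows that $KF^\wedge_\HH$ is the $l$-adic completion $KF^\wedge_l$, whether it is formed over $KF$ or over $K\Rep_k[G]$.

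\begin{Proposition}\label{ladic}
Let $R$ be an augmented algebra and $M$ a connective $R$-module. Suppose that $\pi_0R$ acts on $\pi_*M$ through a ring homomorphism $\pi_0R\to\ZZ$ lifting the augmentation. Then $M\to M^\wedge_\HH$ is an $l$-adic completion.
\end{Proposition}
\begin{Proof}
The target is a limit of $\HH$-modules, hence $l$-complete. Let $\Phi(N)$ be the fiber of $N\to N^\wedge_\HH$; we must show that $\Phi(M/l)\simeq *$. The functor $\Phi$ is exact, and it vanishes on $\HH$-modules because of the extra codegeneracy. We have $\Phi(N)=\mathrm{holim}_n\,I^{\wedge_R n}\wedge_RN$, where $I$ is the fiber of $R\to\HH$ \cite[Prop.~2.14]{MNN}. Since $I$ is connective, $\Phi$ lowers connectivity by at most one. Each Postnikov truncation of $M/l$ is a finite extension of $\HH$-modules. So $\Phi(M/l)\simeq\Phi(\tau_{\ge n}(M/l))$ for every $n$, and $\Phi(M/l)$ is contractible.
\end{Proof}

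Let $\cC$ be a $k$-linear symmetric monoidal additive category. As in \cite{Carlsson}, $K\cC$ is the group completion, under direct sum, of its groupoid of isomorphisms $\cC^\simeq$. (Everything below holds equally for Quillen's $K$-theory of exact categories.) Multiplicative infinite loop space theory \cite{EM}, \cite{GGN} makes $K\cC$ a commutative $Kk$-algebra. It also provides a natural map of commutative $S$-algebras $\Sigma^\infty_+|\cC^\simeq|\to K\cC$, where the product on the source comes from $\otimes$. So if $\cA$ is a symmetric monoidal groupoid, a symmetric monoidal functor $\cA\to\cC$ induces a map of commutative $Kk$-algebras
\begin{equation}\label{groupring}
Kk[\cA]:=Kk\wedge|\cA|_+\longrightarrow K\cC.
\end{equation}
This is natural in $\cA$ and $\cC$, and monoidally isomorphic functors induce equivalent maps. We augment $Kk[\cA]$ by the composite $Kk[\cA]\to Kk\to\HH$.

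Finally we state the two theorems on motivic cohomology that we use.

\begin{Theorem}[The motivic filtration; \cite{FS}, \cite{Levine}, \cite{Pelaez}]\label{motivic}
For every field $F$ there is a multiplicative tower of spectra
$$ \cdots\longrightarrow\Fil^2KF\longrightarrow\Fil^1KF\longrightarrow\Fil^0KF=KF, $$
natural in $F$, in which $\Fil^jKF$ has no homotopy below degree $j$. Its layers $\gr^jKF$ represent motivic cohomology, compatibly with products:
$$ \pi_{2j-i}(\gr^jKF)=H^i(F,\ZZ(j)),\qquad \pi_{2j-i}(\gr^jKF/l)=H^i(F,\ZZ/l(j)). $$
\end{Theorem}

\begin{Theorem}[Bloch--Kato; \cite{Voevodsky}, \cite{SV}, \cite{GL}]\label{BK}
Let $F$ be a field of characteristic different from $l$, with absolute Galois group $G$. Then $H^i(F,\ZZ/l(j))$ is zero for $i>j$. For $i\le j$ it is isomorphic to $H^i(G,\mu_l^{\otimes j})$, naturally and compatibly with products. Moreover $H^i(G,\mu_l^{\otimes i})$ is spanned by products of classes in $H^1(G,\mu_l)$.
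\end{Theorem}

\section{The descent data attached to characters}\label{characters}

We return to the notation of the introduction. Until Proposition \ref{primetol}, the group $G$ is arbitrary. Let $P$ be its maximal abelian pro-$l$ quotient.

Choose elements $t_s\in F^*$, indexed by a totally ordered set $\Omega$, whose classes form a basis of $F^*/F^{*l}$. Put $L=\bigoplus_\Omega\ZZ$ and $\tilde L=L[1/l]$. A choice of compatible $l$-power roots of each $t_s$ defines a homomorphism $\tilde L\to E^*$, written $x\mapsto t^x$, which takes $L$ into $F^*$. Since $k$ contains the group $\mu_{l^\infty}$ of all $l$-power roots of unity, the formula
$$ \chi_x(g)=g(t^x)/t^x $$
defines a continuous character $\chi_x:G\to\mu_{l^\infty}$. It depends only on $x$ modulo $L$.

\begin{Lemma}\label{kummer}
The map $\chi:\tilde L/L\to\Hom(G,\mu_{l^\infty})$ is an isomorphism. Hence $P\cong\prod_\Omega\ZZ_l$.
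\end{Lemma}
\begin{Proof}
Both groups are $l$-primary torsion. On the subgroups killed by $l$, the map is the Kummer isomorphism $F^*/F^{*l}\cong\Hom(G,\mu_l)$. So $\chi$ is injective. Its image is divisible, hence a direct summand. A complement has no element of order $l$, and is therefore zero. The second statement follows by Pontryagin duality.
\end{Proof}

Let $\cA$ be the groupoid whose objects are the elements of $\tilde L$, with one morphism $x\to y$ if $y-x\in L$ and none otherwise. Let $\cB$ be the groupoid with one object and automorphism group $L$. Both are symmetric monoidal under addition, and $|\cA|\simeq\tilde L/L$ and $|\cB|=BL$. We define three symmetric monoidal functors.
\begin{itemize}
\item $q:\cA\to\cB$ sends the morphism $x\to y$ to $y-x$.
\item $\rho:\cA\to\Rep_k[P]$ sends $x$ to $k$ with the action $\chi_x$, and each morphism to the identity of $k$.
\item $\theta:\cB\to\Vect(F)$ sends the object to $F$, and $z\in L$ to multiplication by $t^z$.
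\end{itemize}
We use the same letters for the induced maps of $Kk$-algebras, and write $\infl$ for inflation from $P$ to $G$.

\begin{Proposition}\label{square}
There is a commutative diagram of augmented algebras
$$
\begin{CD}
Kk[\cA] @>{\rho}>> K\Rep_k[P] @>{\infl}>> K\Rep_k[G]\\
@V{q}VV @. @VV{A_F}V\\
Kk[\cB] @>{\theta}>> KF @= KF
\end{CD}
$$
in which $\rho$ is an equivalence.
\end{Proposition}
\begin{Proof}
The functor $D\circ\infl\circ\rho$ sends $x$ to the line
$$ \{e\in E\mid \chi_x(g)\,g(e)=e\mbox{ for all }g\in G\}=Ft^{-x}, $$
and sends morphisms to identity maps. Let $\eta_x:Ft^{-x}\to F$ be multiplication by $t^x$. For a morphism $x\to y$ we have $\eta_y=t^{y-x}\eta_x$, and for any $x,y$ we have $\eta_{x+y}(ee')=\eta_x(e)\eta_y(e')$. So $\eta$ is a monoidal natural isomorphism $D\circ\infl\circ\rho\cong\theta\circ q$, and the diagram commutes by the naturality of (\ref{groupring}).

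Every object of $\Rep_k[P]$ is the direct sum of its eigenspaces for the characters $P\to\mu_{l^\infty}$. By Lemma \ref{kummer}, $\Rep_k[P]$ is therefore a direct sum of copies of $\Vect(k)$ indexed by $\tilde L/L$. The map $\rho$ is the resulting equivalence $\bigvee_{\tilde L/L}Kk\to K\Rep_k[P]$.
\end{Proof}

\begin{Proposition}\label{torus}
The map $q:Kk[\cA]\to Kk[\cB]$ is an equivalence after completion.
\end{Proposition}
\begin{Proof}
By the bar construction, $\HH\wedge_{Kk[\cA]}Kk[\cB]\simeq\HH\wedge X_+$, where $X$ is the homotopy orbit space of $|\cA|$ acting on $|\cB|$ through $q$. On nerves, $q$ is a surjection of simplicial abelian groups, given in degree $n$ by the projection $\tilde L\times L^n\to L^n$. Its kernel is the constant group $\tilde L$, so $X\simeq B\tilde L$. Multiplication by $l$ is invertible on $\tilde L$, so $H_i(B\tilde L;\FF_l)=\Lambda^i(\tilde L/l\tilde L)=0$ for $i>0$. The unit $\HH\to\HH\wedge X_+$ is thus an equivalence, and Proposition \ref{criterion} applies.
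\end{Proof}

\begin{Proposition}\label{primetol}
If $G$ is abelian, then $\infl$ is an equivalence after completion.
\end{Proposition}
\begin{Proof}
Write $G=P\times G'$, where $G'$ has order prime to $l$, and put $R=K\Rep_k[G]$. The restriction $\res:R\to K\Rep_k[P]$ satisfies $\res\circ\infl=\mathrm{id}$, so it is enough to treat $\res$. Let $I$ be its fiber, so that $\pi_*I$ is the kernel of $\pi_*(\res)$.

Since $K$-theory commutes with directed unions, any $a\in\pi_*I$ comes from a class $b\in\pi_*K\Rep_k[P\times Q]$, for some finite quotient $Q$ of $G'$. The restriction of $b$ to $P$ is zero. The natural isomorphism $k[Q]\otimes V\cong\mathrm{Ind}_P^{P\times Q}(V|_P)$ then shows that the class of $k[Q]$ annihilates $b$, and hence $a$. The dimension of $k[Q]$ is prime to $l$.

So $\pi_*I$ vanishes when we invert the elements of $\pi_0R$ of dimension prime to $l$. These elements act invertibly on $\FF_l$, whence $\mathrm{Tor}^{\pi_*R}_*(\FF_l,\pi_*I)=0$. The K\"unneth spectral sequence gives $\HH\wedge_RI\simeq *$, and Proposition \ref{criterion} applies.
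\end{Proof}

\begin{Corollary}\label{reduction}
If $G$ is abelian and $\theta$ is a mod-$l$ equivalence, then $\alpha_F(l)$ is an equivalence.
\end{Corollary}
\begin{Proof}
Complete the diagram of Proposition \ref{square}. The maps $\rho$, $q$, $\infl$ and $\theta$ become equivalences, by Propositions \ref{square}, \ref{torus}, \ref{primetol} and \ref{criterion} respectively. Hence so does $A_F$.
\end{Proof}

The map $\theta$ is easy to describe. The space $BL$ is the directed union of the tori $(S^1)^J$ over the finite subsets $J\subseteq\Omega$, and $\Sigma^\infty_+S^1\simeq S^0\vee S^1$. So $Kk[\cB]$ is a free $Kk$-module on the ordered products of the classes of the circles. The circle indexed by $s$ is sent to the class $u_s\in K_1F=F^*$ of $t_s$. Write $u_J\in K_{|J|}F$ for the ordered product of the $u_s$ with $s\in J$. Then $\theta$ is the map
\begin{equation}\label{theta}
\bigvee_J\Sigma^{|J|}Kk\longrightarrow KF
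\end{equation}
which on the summand $J$ is $Kk\to KF$ followed by multiplication by $u_J$.

\section{An example}

Before the general case, we note that Corollary \ref{reduction} settles Carlsson's basic example without motivic cohomology. Let $k$ be algebraically closed of characteristic zero, and let $F=k((x_1))\cdots((x_n))$. Then $G\cong\hat\ZZ^n$, and we may take $t_s=x_s$.

Write $F=F'((x_n))$. By rigidity \cite{Gabber}, $KF'\to KF'[[x_n]]$ is a mod-$l$ equivalence. In the localization sequence \cite{Quillen} for $F'[[x_n]]\subseteq F$, multiplication by $u_n$ splits the boundary map. Therefore
$$ \pi_*(KF/l)=\pi_*(KF'/l)\oplus u_n\cdot\pi_{*-1}(KF'/l). $$
By induction on $n$, the map (\ref{theta}) is a mod-$l$ equivalence, and so $\alpha_F(l)$ is an equivalence.

\section{Fields with abelian Galois group}\label{abelian}

We analyze $\theta$ by filtering it. Since $\gr^0KF$ is the Eilenberg--MacLane spectrum of $\ZZ$, Theorem \ref{motivic} gives $K_1F=\pi_1\Fil^1KF=H^1(F,\ZZ(1))$, and $K_1F/l=H^1(F,\ZZ/l(1))=H^1(G,\mu_l)$. Thus each $u_s$ lifts to $\Fil^1KF$, and the images $\bar u_s$ form a basis of $H^1(G,\mu_l)$. Taking products lifts $u_J$ to $\Fil^{|J|}KF$.

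Put $\Fil^j=\Fil^0$ for $j<0$. Multiplication by the lifts of the $u_J$ defines a map of towers
$$ \theta^j:\ Y^j:=\bigvee_J\Sigma^{|J|}\Fil^{j-|J|}Kk\longrightarrow\Fil^jKF\qquad(j\ge0), $$
and $\theta^0=\theta$ by (\ref{theta}). Neither $Y^j$ nor $\Fil^jKF$ has homotopy below degree $j$.

\begin{Lemma}\label{layers}
For $0\le i\le j$, the map induced by $\theta^\bullet$ on $\pi_{2j-i}$ of the $j$-th layers mod $l$ is
$$ c_{i,j}:\bigoplus_{|J|=i}\mu_l^{\otimes(j-i)}\longrightarrow H^i(G,\mu_l^{\otimes j}),\qquad (\zeta_J)\longmapsto\sum_J\bar u_J\cup\zeta_J, $$
where $\bar u_J$ is the ordered cup product of the $\bar u_s$ with $s\in J$. For all other $i$ its source and target are zero.
\end{Lemma}
\begin{Proof}
By Theorem \ref{motivic}, the map is
$$ \bigoplus_JH^{i-|J|}(k,\ZZ/l(j-|J|))\longrightarrow H^i(F,\ZZ/l(j)), $$
given by multiplication by the classes of the $u_J$. Apply Theorem \ref{BK} to both fields. As $k$ is separably closed, the summand $J$ vanishes unless $|J|=i\le j$, in which case it is $\mu_l^{\otimes(j-i)}$. The target is $H^i(G,\mu_l^{\otimes j})$ for $0\le i\le j$, and zero otherwise.
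\end{Proof}

\begin{Proposition}\label{exterior}
If $G$ is abelian, then $\theta$ is a mod-$l$ equivalence.
\end{Proposition}
\begin{Proof}
By Lemma \ref{kummer}, $G$ is the product of $\prod_\Omega\ZZ_l$ and a group of order prime to $l$. So $H^*(G,\FF_l)$ is the exterior algebra on $H^1(G,\FF_l)$. Since $G$ acts trivially on $\mu_l$, this says that every $c_{i,j}$ is an isomorphism. By Lemma \ref{layers}, the cofiber of $\theta^0/l$ is then equivalent to the cofiber of $\theta^j/l$ for every $j$. The latter has no homotopy below degree $j$, so the former is contractible.
\end{Proof}

\noindent\textbf{Proof of Theorem \ref{main}:} Combine Proposition \ref{exterior} and Corollary \ref{reduction}.\hfill$\square$

\begin{Remark}{\em
For abelian $G$, Section \ref{characters} and Proposition \ref{ladic} identify $\alpha_F(l)$ with the $l$-adic completion of $\theta$, without using Theorem \ref{motivic} or \ref{BK}. So Theorem \ref{main} is in fact equivalent to Proposition \ref{exterior}, and both sides of the assembly map are $(Kk\wedge BL_+)^\wedge_l$.}
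\end{Remark}

\section{Surjectivity for arbitrary Galois groups}

\begin{Theorem}
For any field $F$ of characteristic different from $l$ containing a separably closed field $k$, the map $\alpha_F(l)$ is surjective on all homotopy groups.
\end{Theorem}
\begin{Proof}
By Propositions \ref{square}, \ref{torus} and \ref{ladic}, the map $\theta^\wedge_l$ factors through $\alpha_F(l)$. So it suffices to treat $\theta^\wedge_l$.

We have $\bar u_s\cup\bar u_s=\bar u_s\cup(-1)=0$, because $-1$ is an $l$-th power in $k$. The last part of Theorem \ref{BK} therefore shows that every $c_{i,j}$ is surjective. The layers of the tower for $Kk/l$ have homotopy only in even degrees, so the same is true of its terms. Hence every mod-$l$ homotopy class of a layer of $Y^\bullet$ lifts to the corresponding $Y^j$. Descending induction on $j$, starting from $j>n$, now shows that $\theta^j/l$ is surjective on $\pi_n$. In particular $\theta/l$ is surjective on $\pi_n$.

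The homotopy groups of an $l$-complete spectrum are Ext-$l$-complete \cite{Bousfield}. This property passes to cokernels, and an $l$-divisible group which has it is zero. Since $\pi_*(Kk/l)$ is even, it follows that $\pi_*(Kk^\wedge_l)$ is even, and that it surjects onto $\pi_*(Kk/l)$. By (\ref{theta}), $\pi_n(Kk[\cB]^\wedge_l)$ then surjects onto $\pi_n(Kk[\cB]/l)$, and so onto $\pi_n(KF/l)$. The last group contains $\pi_n(KF^\wedge_l)/l$. The cokernel of $\pi_n(\theta^\wedge_l)$ is therefore $l$-divisible, and hence zero.
\end{Proof}

\end{document}
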